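\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}

\title{Asymptotic quasinormal modes of string-corrected and Lovelock $d$-dimensional black holes beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highly damped quasinormal frequencies of $d$-dimensional spherically symmetric black holes to all orders in a higher derivative coupling $\lambda$, in the limit where the mode number $k$ is large and $\lambda k^{(d-1)/(d-2)}$ is bounded. The spectrum is fixed by one entire function, all of whose Taylor coefficients we compute, up to an error that we prove to be $O(k^{-(d-3)/(d-2)})$. In every Lovelock theory, tensor, vector and scalar perturbations are isospectral in this limit. For tensor perturbations of the heterotic string black hole we obtain the correction of order $\alpha'^2$, including the dilaton. At first order we recover the modulus of the known correction but find a different phase: the real part of the frequency is lowered, not raised.
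\end{abstract}

\section{Introduction and summary}

Highly damped quasinormal modes are determined near the black hole singularity, which makes them very sensitive to corrections to Einstein gravity. Without corrections they obey $\omega/T\simeq(2k+1)\pi i+\ln3$, where $T$ is the Hawking temperature \cite{MN,NS}. Moura and Rodrigues computed the correction of first order in $\lambda$ for tensor perturbations of the Callan--Myers--Perry black hole \cite{CMP,MR21,MR23}. They also showed that, at this order, the three types of gravitational perturbations of Gauss--Bonnet black holes share the same correction \cite{MR22}. It grows like $\lambda k^{(d-1)/(d-2)}$, so first order perturbation theory must fail at large $k$. An earlier, partly numerical, study of the region where it is still small is \cite{DKZ}.

Related first order corrections have recently been found for anti-de Sitter black holes, from Kasner interiors \cite{HZ} and from $\alpha'^3$ terms \cite{CS}. The latter work leaves open the regime where all orders contribute together. Double scaling limits of the kind we use have been applied to slowly rotating black holes \cite{Hatsuda} and to Dirac fields probing Kasner transitions \cite{Dirac}.

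Here we treat all orders at once. With horizon radius $R_h=1$, define
\be
n=d-2\ge3,\quad \gamma=\frac{n+1}{n},\quad \eta=\frac{n-1}{n},\quad
G_k=\lambda\left[\frac{(n-1)(2k+1)}{4n}\right]^{\gamma}e^{i\pi\gamma/2}. \label{Gk}
\ee
We prove that, at fixed multipole number and uniformly for bounded $G_k$ and bounded $\omega/T-(2k+1)\pi i$, the quasinormal condition is
\be
e^{\omega/T}=1-C(e^{-i\pi\gamma/2}G_k)\,C(e^{i\pi\gamma/2}G_k)+O(k^{-\eta}), \label{main}
\ee
where $C$ is an entire function. The error has the size of the multipole dependent correction already present in Einstein gravity \cite{MS,CLY}. We do not treat the limit $k\to\infty$ at fixed $\lambda$.

In section \ref{s2} we specify a class of master equations containing the Callan--Myers--Perry and Lovelock ones. In section \ref{s3} we define $C$ and compute its Taylor series. In section \ref{s4} we prove (\ref{main}), without assuming anything about the topology of Stokes lines. In section \ref{s5} we draw three consequences: isospectrality to all orders in Lovelock gravity, a correction to the phase of the first order result of \cite{MR21,MR23,MR22}, and the term of order $\alpha'^2$ for the heterotic string.

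\section{Higher derivative black holes and their perturbations}\label{s2}

\subsection{The master equation}

We take the time dependence $e^{i\omega t}$, fix a multipole number $l\ge2$ and write $L=l(l+n-1)$. The master equation is
\be
\frac{d^2\psi}{dx^2}+(\omega^2-V)\psi=0,\qquad dx=\frac{dr}{F}. \label{master}
\ee
In Einstein gravity $F=f_0=1-r^{1-n}$. This vanishes at $r=1$ and at the fictitious horizons $R_j=e^{2\pi ij/(n-1)}$, $1\le j\le n-2$. Let $\D$ be the Riemann sphere with the segments $[0,R_j]$ and small closed discs around the $R_j$ removed. Put
\[
u=\lambda/r^{n+1}.
\]
We assume the following for small complex $\lambda$, for $r\in\D$ and for $|u|<u_0$, with $u_0$ a small constant.
\begin{enumerate}
\item[(H1)] $F/f_0$ is holomorphic in $(r,\lambda)$ and equals $1+O(|\lambda||r|^{-2}+|u|)$.
\item[(H2)] $V$ is holomorphic in $(r,\lambda)$ apart from finitely many poles, vanishes at $r=1$ and is $O(r^{-2})$ at infinity. As $\lambda\to0$ the poles tend to finite points of $\D$ off the positive real axis. All solutions of (\ref{master}) are meromorphic at these poles.
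\item[(H3)] As $r\to0$ in closed subsectors of $|\arg r|<2\pi/(n-1)$, uniformly in $u$,
\[
-1/F=r^{n-1}\left[U(u)+O(r^{n-1})\right],\qquad V=r^{-2n}\left[v(u)+O(r^{n-1})\right],
\]
with $U,v$ holomorphic and $U(0)=1$.
\end{enumerate}
The temperature is $T=F'(1)/4\pi=(n-1)/4\pi+O(\lambda)$.

If $e^{\omega/T}\ne1$, there are two Frobenius solutions at the horizon,
\[
\psi_{\rm in},\ \psi_{\rm out}=(r-1)^{\pm i\omega/4\pi T}\left[1+O(r-1)\right].
\]
The outgoing solution at infinity behaves as $e^{-i\omega x}$. As usual, it is continued in $\omega$ from the lower half plane through the positive real axis. For $\arg\omega$ close to $\pi/2$ it is then the solution that decays as $r\to\infty$ in the third quadrant, reached clockwise from the positive axis. A frequency is quasinormal when this solution is proportional to $\psi_{\rm in}$. Physical modes have $\Re\,\omega>0$ and come with mirror images $-\bar\omega$.

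\subsection{The Callan--Myers--Perry black hole}

Let $\alpha_2=(n-1)(n-2)/2$. The equation for tensor perturbations studied in \cite{MR21,MR23} has $F=f=f_0-\alpha_2\lambda r^{1-n}(1-r^{-n-1})$ and
\begin{align*}
V={}&f\left[\frac{L}{r^2}+\frac{n(n-2)f}{4r^2}+\frac{nf'}{2r}\right]\\
&+\frac{\lambda f}{r^2}\bigg[\left(\frac{2L+(n-2)(n-3)f}{r}+(n-2)f'\right)\left(\frac{2(1-f)}{r}+f'\right)\\
&\qquad\qquad+\big(4(n-1)-(5n-6)f\big)\frac{f'}{r}-4f'^2+(n-2)ff''\bigg].
\end{align*}
These are Laurent polynomials in $r$, and (H1)--(H3) hold by inspection, with
\be
U=\frac{1}{1-\alpha_2u},\qquad v=-\frac{n^2}{4}+\frac{(n-2)(2n^3-5n^2-9n-4)}{4}\,u+O(u^2). \label{cmp}
\ee
This equation represents string theory only to first order. We extend it to second order in section \ref{het}.

\subsection{Lovelock black holes}

In Lovelock gravity $F=f=1-r^2\varrho$, where $\varrho$ is the asymptotically flat root of
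\be
W(\varrho):=\varrho+\sum_{m\ge2}\alpha_m\lambda^{m-1}\varrho^m=\frac{\mu}{r^{n+1}},\qquad \mu=W(1). \label{W}
\ee
The sum is finite and the $\alpha_m$ are arbitrary constants. A Gauss--Bonnet term with coefficient $\lambda/2$ gives the value of $\alpha_2$ above. Define
\begin{gather*}
\Theta=r^{n-1}W'(\varrho),\qquad R=r\sqrt{\Theta'},\qquad P=\frac{A\Theta}{\sqrt{\Theta'}},\\
A=2(L-nf)+nrf'=2(L-n)+\frac{n(n+1)\mu}{\Theta}.
\end{gather*}
The potentials of Takahashi and Soda, equations (24), (41) and (45) of \cite{TS}, can be written as
\begin{align}
V_{\sf T}&=\frac{R_{xx}}{R}+\frac{Lf\Theta''}{(n-2)r\Theta'},\qquad
V_{\sf V}=R\left(\frac1R\right)_{xx}+\frac{(L-n)f\Theta'}{(n-1)r\Theta},\nonumber\\
V_{\sf S}&=\frac Pr\left(\frac rP\right)_{xx}+\frac{2L}{nr}\frac{P_x}{P}. \label{pot}
\end{align}
Since $\lambda\varrho$ is a holomorphic function of $\mu u$, and $\lambda=ur^{n+1}$, conditions (H1) and (H3) hold. Taking $u_0$ small excludes the branch points of $\varrho$ and the zeros of $\Theta$ and $\Theta'$.

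In (H2), only the poles of $V_{\sf S}$ at the zeros of $A$ need attention. As $\lambda\to0$ they tend to the roots of $r^{n-1}=-n(n+1)/[2(L-n)]$, where $f\neq0$. To show that solutions are meromorphic there, set $c=L/(nr)$, $Q=\omega^2+c(c-f/r)$ and
\[
\chi=\frac{P\psi}{r},\qquad \chi_1=\frac{\chi_x+c\chi}{P},\qquad \chi_2=\frac{P_x\chi_1-Q\chi}{P}.
\]
The master equation reads $\chi_{xx}+2(f/r)\chi_x+\omega^2\chi=2P_x\chi_1$. It implies
\begin{gather*}
\chi_x=P\chi_1-c\chi,\qquad (\chi_1)_x=(c-2f/r)\chi_1+\chi_2,\\
(\chi_2)_x=\left[\frac{f^2P''+fP'A/(nr)}{P}-Q\right]\chi_1-c\chi_2-\frac{fQ'}{P}\chi.
\end{gather*}
Now $Q'=-LA/(n^2r^3)$. Also $P$ is a constant multiple of $A(A')^{-1/2}$, so $P''/P=(A')^{1/2}\big[(A')^{-1/2}\big]''$. All coefficients of this linear system are therefore holomorphic at the zeros of $A$. Hence $\chi$ is holomorphic there, and (H2) holds.

\section{The region near the origin}\label{s3}

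\subsection{Variable change}

If $U=\sum U_mu^m$, the tortoise coordinate near the origin is approximately $-s_0$, where
\be
s_0=\frac{r^n}{n}S(u),\qquad S(u)=\sum_{m\ge0}\frac{nU_mu^m}{n-m(n+1)},\qquad \frac{ds_0}{dr}=r^{n-1}U(u). \label{s0}
\ee
No denominator vanishes. We fix the branch by $\arg s_0\simeq n\arg r$, so that $\arg s_0\simeq0$ between the origin and the physical horizon. The relation $q=\lambda(ns_0)^{-\gamma}=uS(u)^{-\gamma}$ is invertible near $u=0$, and we define
\be
\V(q):=\frac{S(u)^2v(u)}{n^2}=\sum_{m\ge0}\beta_mq^m. \label{V}
\ee
Then $r^{-2n}v(u)=s_0^{-2}\V(q)$. With
\[
\kappa=-i\omega,\qquad g=\lambda(\kappa/n)^\gamma,
\]
and $\zeta=\kappa s_0$, the leading terms of (H3) give the model equation
\be
\frac{d^2Y}{d\zeta^2}=\left[1+\frac{\V(g\zeta^{-\gamma})}{\zeta^2}\right]Y. \label{model}
\ee
We use it only for $|\zeta|^\gamma$ larger than a fixed multiple of $|g|$, where the series (\ref{V}) converges. The singularities of the corrected metric close to the origin are never approached.

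\subsection{WKB theory set up}

We need one standard estimate \cite{Olver}. Consider $\psi_{xx}=(\kappa^2+V)\psi$ on a path to infinity along which $\Re(\kappa x)$ is nondecreasing. The decaying solution is $e^{-\kappa x}h$, where
\be
h(x)=1+\frac{1}{2\kappa}\int_x^\infty\left(1-e^{2\kappa(x-x')}\right)V(x')h(x')\,dx'. \label{volterra}
\ee
Let $\|V\|=|\kappa|^{-1}\int|V||dx|$. Iteration bounds $|h-1|$ and $|h_x/\kappa|$ by $e^{\|V\|}-1$. For two potentials of bounded norm on the same path, the values of $h$ and of $h_x/\kappa$ differ by $O(\|V_1-V_2\|)$. The iteration converges uniformly, so $h$ is holomorphic in parameters.

Applied to (\ref{model}), this gives a unique solution $Y_0(\zeta,g)\sim e^{-\zeta}$ in $|\arg\zeta|<3\pi/2$. The equation is invariant under $(\zeta,g)\mapsto(e^{-i\pi}\zeta,e^{-i\pi\gamma}g)$, so
\[
Y_j(\zeta,g):=Y_0(e^{-i\pi j}\zeta,e^{-i\pi j\gamma}g)\sim e^{-(-1)^j\zeta},\qquad|\arg\zeta-j\pi|<3\pi/2,
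\]
are solutions too. Write $[a,b]=ab_\zeta-a_\zeta b$ for the Wronskian. Since $[Y_0,Y_{\pm1}]=2$, we can define a Stokes multiplier $C$ by
\be
Y_{-1}-Y_1=iC(g)\,Y_0. \label{stokes}
\ee
The Wronskian $[Y_{-1},Y_1]=2iC$ may be evaluated at arbitrarily large $|\zeta|$, so $C$ is entire. This construction follows Sibuya's for polynomial potentials \cite{Sibuya}. Rotating (\ref{stokes}) gives $Y_{-2}=Y_0+iC(e^{i\pi\gamma}g)Y_{-1}$, and therefore
\be
[Y_{-2},Y_{-1}]=2,\qquad [Y_{-2},Y_1]=2\left[1-C(g)C(e^{i\pi\gamma}g)\right]. \label{wr}
\ee

We can also bound the growth of $C$. Take a circle whose radius is a large multiple of $1+|g|^{1/\gamma}$. The solutions $Y_{\pm1}$ and their derivatives are bounded on it at $\arg\zeta=\pm\pi$, and the coefficient in (\ref{model}) is bounded along it. Gronwall's inequality gives $|C(g)|\le\exp O(1+|g|^{1/\gamma})$. Thus $C$ has order at most $1/\gamma<1$.

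\subsection{The Taylor coefficients of the Stokes multiplier}

We now take $\beta_0=-1/4$. Vector perturbations, which have $\beta_0=3/4$, will be reduced to this case. We obtain $C=\sum C_mg^m$ from the late terms of the asymptotic series of $Y_0$, a classical device \cite{OO}. Expand
\[
Y_0=e^{-\zeta}\sum_{m\ge0}g^m\zeta^{-m\gamma}H_m(\zeta),\qquad H_m\sim\sum_{j\ge0}a_{j,m}\zeta^{-j}\quad(|\arg\zeta|\le\pi).
\]
The asymptotic series follow from (\ref{volterra}) by induction on $m$, with $a_{0,0}=1$ and $a_{0,m}=0$ for $m\ge1$. With $p=j+m\gamma$, equation (\ref{model}) gives
\be
2(p+1)a_{j+1,m}=-(p+\tfrac12)^2a_{j,m}+\sum_{i=1}^m\beta_ia_{j,m-i}. \label{rec}
\ee
The coefficient of $g^m$ in (\ref{stokes}) gives the jump of $H_m$ across the negative axis:
\begin{align*}
H_m(e^{i\pi}\tau)-H_m(e^{-i\pi}\tau)&=ie^{-2\tau}\sum_{m'=0}^mC_{m'}\tau^{m'\gamma}H_{m-m'}(\tau)\\
&=ie^{-2\tau}\tau^{m\gamma}\left[C_m+O(1/\tau)\right].
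\end{align*}
Apply Cauchy's formula on the exterior of a disc of radius $\tau_0$, slit along this axis. For large $j$ it yields
\begin{align}
a_{j,m}&=\frac{(-1)^j}{2\pi i}\int_{\tau_0}^\infty\left[H_m(e^{i\pi}\tau)-H_m(e^{-i\pi}\tau)\right]\tau^{j-1}d\tau+O(\tau_0^j)\nonumber\\
&=\frac{(-1)^j\Gamma(p)}{2\pi\,2^p}\left[C_m+O(1/j)\right]. \label{late}
\end{align}
Now define
\[
a_{j,m}=\frac{(-1)^j\Gamma(p+\frac12)^2}{\pi\,2^p\,\Gamma(p+1)}\,\hat a_{j,m},\qquad
M(p,p')=\frac{\Gamma(p+\frac12)^2\,\Gamma(p'+1)}{\Gamma(p+1)\,\Gamma(p'+\frac32)^2}.
\]
By (\ref{late}), $\hat a_{j,m}\to C_m/2$ as $j\to\infty$. By (\ref{rec}), $\hat a_{j,0}=1$ and
\[
\hat a_{j+1,m}-\hat a_{j,m}=-\sum_{i=1}^m2^{i\gamma}\beta_i\,M(p-i\gamma,p)\,\hat a_{j,m-i}.
\]
Summing, we find $C_0=2$ and, for $m\ge1$,
\be
\begin{split}
C_m=2^{1+m\gamma}&\sum_{N=1}^m(-1)^N\sum_{0=m_0<\dots<m_N=m}\ \sum_{0\le j_1<\dots<j_N}\\
&\prod_{i=1}^N\beta_{m_i-m_{i-1}}\,M(j_i+m_{i-1}\gamma,\,j_i+m_i\gamma).
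\end{split}\label{Cm}
\ee
The sums converge absolutely, because each factor $M$ is $O(j_i^{-2-\gamma})$. The first two coefficients are
\be
C_1=-\beta_1J(\gamma),\qquad C_2=\beta_1^2D(\gamma)-\beta_2J(2\gamma), \label{C12}
\ee
where
\begin{align}
J(\gamma)&=2^{1+\gamma}\sum_{j\ge0}M(j,j+\gamma)=\frac{\pi^2\,\Gamma(1+\gamma)}{2^\gamma\,\Gamma(1+\gamma/2)^4},\label{J}\\
D(\gamma)&=2^{1+2\gamma}\sum_{0\le i<j}M(i,i+\gamma)\,M(j+\gamma,j+2\gamma).\label{Dg}
\end{align}
In (\ref{J}) we used Whipple's sum \cite[16.4.7]{DLMF} for ${}_3F_2(\frac12,\frac12,1+\gamma;\frac32+\gamma,\frac32+\gamma;1)$.

There is an exact check at $\gamma=1$. For $\V=-\frac14(1+q)^{-2}$, equation (\ref{model}) is Bessel's equation in the variable $\zeta+g$, so $C=2e^{-2g}$. On the other hand $M(j,j+1)=\frac12[(j+\frac12)^{-2}-(j+\frac32)^{-2}]$, which gives $J(1)=8$ and $D(1)=16-3\pi^2/2$. With $J(2)=\pi^2/2$, $\beta_1=\frac12$ and $\beta_2=-\frac34$, equation (\ref{C12}) gives $C_1=-4$ and $C_2=4$, as required.

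\section{Quasinormal modes in the asymptotic limit}\label{s4}

Throughout this section we fix constants $B,G_0$ and take
\be
\omega=T\left[(2k+1)\pi i+\sigma\right],\qquad|\sigma|\le B,\qquad|G_k|\le G_0, \label{regime}
\ee
with $k$ large and $\lambda$ complex. Then $\lambda=O(k^{-\gamma})$, $\arg\kappa=O(1/k)$ and $g=e^{-i\pi\gamma/2}G_k+O(1/k)$. We follow the monodromy method of \cite{MN}, but move the contour off the Stokes lines so that (\ref{volterra}) controls the errors.

\subsection{Choice of paths}

Let $z=\int_0^rdr/f_0$ be the uncorrected tortoise coordinate. On the convex sector $-\pi/(n-1)<\arg r<0$ we have $\Im(1/f_0)>0$, so $z$ is injective there. The boundary is mapped as follows:
\begin{itemize}
\item the segment $(0,1)$ goes to the negative axis;
\item the half line $(1,\infty)$ goes to the line $\Im z=\pi/(n-1)$;
\item the ray $\arg r=-\pi/(n-1)$, on which $f_0>1$, goes to the ray $\arg z=-\pi/(n-1)$.
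\end{itemize}
The image therefore contains
\[
\Omega=\left\{\Re z>0,\quad \Im z<\frac{\pi}{n-1},\quad \arg z>-\frac{\pi}{n-1}\right\}.
\]
Consider the regular $(n-1)$-gon that has the side $[0,2\pi i/(n-1)]$ and lies to its left; for $n=3$ it is a slit. The set $\Omega$ is a fundamental domain for the dihedral symmetries of its exterior. Schwarz reflection in the two unbounded edges of $\Omega$ extends $r(z)$ to this whole exterior. The set $r(\bar\Omega)$ avoids $(0,1)$ and a neighbourhood of $1$. Its reflections thus avoid the segments and the small discs removed from $\D$.

The polygon is convex, so every ray from the vertex $z=0$ with
\[
-\frac\pi2-\frac{2\pi}{n-1}<\arg z<\frac\pi2
\]
stays in the exterior. Fix $0<\delta<\pi/(n-1)$. Let $\Gamma_{-1}$ and $\Gamma_{-2}$ be the images under $r(z)$ of the rays $\arg z=-\delta$ and $\arg z=-\pi/2-\delta$. Let $\Gamma_1$ be the complex conjugate of $\Gamma_{-1}$. These paths have the following properties.
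\begin{itemize}
\item $\Gamma_{\pm1}$ leave the origin at angles $\pm(\pi+\delta)/n$ and reach infinity in the directions $\pm\delta$. They pass above and below $r=1$ respectively.
\item $\Gamma_{-2}$ leaves the origin at the angle $-(3\pi/2+\delta)/n$ and reaches infinity in the direction $-\pi/2-\delta$.
\item No real or fictitious horizon lies between $\Gamma_{-2}$ and $\Gamma_{-1}$.
\end{itemize}
For all but finitely many $\delta$ the paths avoid the limit points of the poles in (H2), and we choose such a $\delta$. Poles lying between the paths do not affect analytic continuation, by (H2).

\subsection{The big contour}

Let $r_1=\Lambda k^{-1/n}$, where $\Lambda$ is a large constant depending on $G_0$. For $|r|\ge r_1$ we have $u=O(\Lambda^{-n-1})$. We keep the part of each $\Gamma_j$ with $|r|\geq r_1$, and join it to $r_1$ by an arc of $|r|=r_1$. Along these paths define the exact coordinate
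\[
s(r)=s_0(r_1)-\int_{r_1}^r\frac{dr}{F},\qquad\zeta=\kappa s.
\]
By (H1), on $\Gamma_j$ the ratios $-ds/dz$ and $-s/z$ are as close to $1$ as we wish, once $\Lambda$ and then $k$ are large. Hence $\Re\zeta$ is strictly monotonic on $\Gamma_j$, and $\Gamma_j$ lies in $|\arg\zeta-j\pi|<\pi/2$. Let $y_j$, for $j=1,-1,-2$, be the exact solution of (\ref{master}) with $y_j\sim e^{-(-1)^j\zeta}$ at infinity on $\Gamma_j$. In particular, $y_{-2}$ is the outgoing solution.

We compare $y_j$ with $Y_j$ on the same curve of the $\zeta$ plane. The model potential is $V_{\rm mod}=s^{-2}\V(\lambda(ns)^{-\gamma})$. Near the origin (H3) gives $s=s_0[1+O(r^{n-1})]$, and therefore
\[
V-V_{\rm mod}=O(|r|^{-n-1}),\qquad |ds|=O(|r|^{n-1})\,|dr|.
\]
Away from the origin both potentials are $O(|s|^{-2})$. It follows that on $\Gamma_j$
\[
\|V\|,\ \|V_{\rm mod}\|=O\!\left(\frac{1}{kr_1^n}\right)=O(1),\qquad
\|V-V_{\rm mod}\|=O\!\left(\frac{1}{kr_1}\right)=O(k^{-\eta}).
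\]
So $y_j-Y_j$ and its $\zeta$ derivative are $O(k^{-\eta})$ at the inner end of $\Gamma_j$, where $\zeta$ is bounded.

The arcs have bounded length in the $\zeta$ plane. On them the coefficients of the two equations are bounded and differ by $O(k^{-2}r_1^{-n-1})=O(k^{-\eta})$. Gronwall's inequality therefore carries the estimate to $r_1$. Evaluating the Wronskians there and using (\ref{wr}), we get
\be
\frac{[y_{-2},y_1]}{[y_{-2},y_{-1}]}=1-C(g)C(e^{i\pi\gamma}g)+O(k^{-\eta}). \label{big}
\ee
The left side is holomorphic in $\sigma$ and $\lambda$.

\subsection{The small contour}

Assume $e^{\omega/T}\neq1$. Both $y_1$ and $y_{-1}$ decay as $r\to+\infty$. The values of $s$ reached by passing above and below the horizon differ by $2\pi i/F'(1)=i/2T$. Hence $y_1=e^{\omega/2T}y_{-1}$ for $r>1$, where each solution is continued along its own side.

Write $y_{-1}=a\psi_{\rm in}+b\psi_{\rm out}$, with $\psi_{\rm in}$ and $\psi_{\rm out}$ continued to $0<r<1$ from below. Continuing them from above instead multiplies them by $e^{-\omega/2T}$ and $e^{\omega/2T}$. On $0<r<1$ we thus have $y_1=a\psi_{\rm in}+e^{\omega/T}b\,\psi_{\rm out}$, or
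\be
y_1-e^{\omega/T}y_{-1}=a\left(1-e^{\omega/T}\right)\psi_{\rm in}. \label{small}
\ee
The coefficient $a$ is not zero. Indeed, on the half line $r>1$ we have $\|V\|=O(1/k)$, so (\ref{volterra}) shows that $y_{-1}$ grows like $e^{-\kappa x}$ towards the horizon, whereas $\psi_{\rm out}$ decays.

\subsection{Equating monodromies}

The quasinormal condition is $[y_{-2},\psi_{\rm in}]=0$. By (\ref{small}), it holds exactly when the left side of (\ref{big}) equals $e^{\omega/T}$. Define the entire function
\be
\Phi(G)=C(e^{-i\pi\gamma/2}G)\,C(e^{i\pi\gamma/2}G)-1. \label{Phi}
\ee
We have proved the following statement, which is (\ref{main}).

\emph{Assume (H1)--(H3). For all sufficiently large $k$, a frequency in the range (\ref{regime}) with $e^\sigma\neq-1$ is quasinormal if and only if
\be
e^\sigma=\Phi(G_k)+\varepsilon_k(\sigma,\lambda), \label{cond}
\ee
where $\varepsilon_k$ is holomorphic and uniformly $O(k^{-\eta})$.}

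Suppose $G_k$ stays in a compact set on which $|\Phi|>1$. By Rouch\'e's theorem there is exactly one solution near each value of $\ln\Phi(G_k)$, and no other with $\sigma$ bounded:
\be
\frac{\omega_k}{T}=(2k+1)\pi i+\ln\Phi(G_k)+O(k^{-\eta}). \label{freq}
\ee
On compact sets where $|\Phi|<1$, there is no solution with $\sigma$ bounded and $\Re\sigma>0$.

For $\beta_0=-1/4$ we have $\Phi(0)=3$. Writing $\ln\Phi=\ln3+\sum_{m\ge1}\Pi_mG^m$, equation (\ref{Phi}) gives
\be
\Pi_1=-\frac43C_1\sin\frac{\pi}{2n},\qquad
\Pi_2=\frac13\left(C_1^2-4C_2\cos\frac\pi n\right)-\frac12\Pi_1^2, \label{Pi}
\ee
and all higher $\Pi_m$ follow from (\ref{Cm}). On a small fixed disc in the complex $G_k$ plane, the solution of (\ref{cond}) near $\ln 3$ is holomorphic and (\ref{freq}) is uniform. Cauchy's estimates then control each order of perturbation theory separately: \emph{for every $m\ge1$, the term of order $\lambda^m$ in $\omega_k/T$ is}
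\be
\left[\Pi_m+O(k^{-\eta})\right]G_k^m. \label{order}
\ee
If $\Pi_1\ne0$, then $\Phi$ is a nonconstant entire function of order less than one, so it has a zero. The series $\sum\Pi_mG^m$ then has a finite radius of convergence, whereas (\ref{cond}) holds for every bounded $G_k$.

\section{Application to Lovelock and string-corrected black holes}\label{s5}

\subsection{Isospectrality to all orders}

In (\ref{pot}), the second term of each potential is $O(r^{-n-1})$ near the origin, so it does not contribute to $v$. Moreover $r/P=R/(A\Theta)$, with
\[
A\Theta=n(n+1)\mu+2(L-n)\Theta=n(n+1)\left[1+O(r^{n-1})\right].
\]
The tensor and scalar model equations therefore coincide. Their potential is $\hat R_{\zeta\zeta}/\hat R$, where $\hat R$ is the limit of $R$ at fixed $u$, of the form
\be
\hat R^2\propto s_0\exp\left(b_1q+b_2q^2+\cdots\right). \label{b}
\ee
The vector model equation has the potential $\hat R(1/\hat R)_{\zeta\zeta}$, which is the Darboux partner of the former. Since $\hat R_\zeta/\hat R=O(1/\zeta)$, its normalized solutions are $-(-1)^j\hat R\,(Y_j/\hat R)_\zeta$. Substitution in (\ref{stokes}) gives
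\be
C_{\sf T}=C_{\sf S}=-C_{\sf V}.
\ee
The sign drops out of (\ref{Phi}). \emph{In every Lovelock theory, the three types of gravitational perturbations have the same function $\Phi$, and it does not depend on $l$.}

From (\ref{b}), the tensor potential has $\beta_0=-1/4$ and
\be
\beta_1=\frac{\gamma^2b_1}{2},\qquad\beta_2=\gamma^2\left(2b_2+\frac{b_1^2}{4}\right). \label{beta}
\ee
To find $b_1$ and $b_2$ we expand (\ref{W}). Up to $O(u^3)$,
\begin{gather*}
U=1+\alpha_2u+(\alpha_3-\alpha_2^2)u^2,\qquad S=1-n\alpha_2u-\frac{n(\alpha_3-\alpha_2^2)}{n+2}u^2,\\
\frac{\hat R^2}{r^n}\propto1-\frac{4\alpha_2}{n-1}u-\frac{(n+3)(3\alpha_3-2\alpha_2^2)}{n-1}u^2.
\end{gather*}
Substituting $u=q-(n+1)\alpha_2q^2+O(q^3)$ in $\ln(\hat R^2/s_0)$, we obtain
\begin{align}
b_1&=\frac{n^2-n-4}{n-1}\,\alpha_2,\label{b1}\\
b_2&=-\frac{n^5+2n^4-13n^3-40n^2+26n+72}{2(n-1)^2(n+2)}\,\alpha_2^2-\frac{2(n^2+8n+9)}{(n-1)(n+2)}\,\alpha_3.\label{b2}
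\end{align}

\subsection{The first order correction}

For the Callan--Myers--Perry equation, (\ref{cmp}) and (\ref{V}) give
\[
\beta_1=\tfrac14\gamma^2(n-2)(n^2-n-4).
\]
This agrees with (\ref{beta}) and (\ref{b1}) for $\alpha_2=(n-1)(n-2)/2$. Using (\ref{C12}), (\ref{Pi}) and the duplication and reflection formulas, we find
\be
\Pi_1=\frac23\,\frac{(d-4)\big(d(d-5)+2\big)}{d-1}\,\sqrt\pi\,\sin\left(\frac{\pi}{d-2}\right)
\frac{\Gamma\big(\frac{1}{2(d-2)}\big)\,\Gamma\big(\frac{d-3}{2(d-2)}\big)}{\Gamma\big(\frac{d-1}{2(d-2)}\big)^2}>0. \label{Pi1}
\ee
This is exactly the coefficient $\Pi_{\sf T}(d)$ of \cite{MR23}, so the moduli of the two first order corrections agree. The phases do not:
\[
e^{\frac{d-1}{2(d-2)}\pi i}\ \ \text{in (\ref{Gk})},\qquad e^{\frac{d-5}{2(d-2)}\pi i}\ \ \text{in \cite{MR23}}.
\]
Their ratio is $e^{2\pi i/n}$. Such a factor arises if one inverts $z\simeq-r^n/n$ on a branch other than the one containing the physical horizon, because $r\mapsto e^{2\pi i/n}r$ preserves $z$ but not $u$. Since $\cos(\pi\gamma/2)<0$, \emph{a positive coupling lowers the real part of $\omega/T$ at first order, for every $d\ge5$}. A decrease was also seen in the approximate numerical study of $d=5$ in \cite{DKZ}.

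Our phase conventions can be tested on a known case. For a scalar field on the four dimensional Schwarzschild black hole,
\[
V=-\frac{1}{4s^2}-\frac{\sqrt2\,(3L+1)}{12\,s^{3/2}}+\cdots,\qquad\kappa\simeq\tfrac12(k+\tfrac12).
\]
This is a perturbation with exponent $-1/2$ in place of $\gamma$. Our first order shift $\frac23C_1g(1+e^{i\pi\gamma})$, continued to that exponent, becomes
\[
(1-i)\,\frac{(3L+1)\,\Gamma(1/4)^4}{18\sqrt2\,\pi^{3/2}\sqrt{k+1/2}}.
\]
This is the result of Musiri and Siopsis \cite{MS}, who found it to agree with numerical data.

\subsection{The heterotic black hole at second order}\label{het}

At second order the dilaton reacts back on the metric. We use the action
\be
\int\sqrt{-g}\left[\mathcal R-\frac4n(\partial\phi)^2+\xi\,\mathcal G\right]d^dx,\qquad\xi=\frac\lambda2e^{4\phi/n}, \label{action}
\ee
where $\mathcal G$ is the Gauss--Bonnet density and $\lambda=\alpha'/4$. The calculation below concerns this action. Its identification with the heterotic string through order $\alpha'^2$ rests on the absence of curvature cubed terms at that order \cite{MT}. The remaining couplings to dilaton gradients first contribute at order $\lambda^3$, since $\partial\phi=O(\lambda)$. The Lorentz Chern--Simons term does not contribute, because ${\rm tr}(R\wedge R)$ vanishes on the background and no four-form can be built linearly from a tensor harmonic.

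\paragraph{The background.}
Take $ds^2=-N^2f\,dt^2+dr^2/f+r^2d\Omega_n^2$, with $f=1-r^2\varrho$, $f(1)=0$, $N(\infty)=1$ and $\phi(\infty)=0$. The sectional curvatures that we need are
\[
K_{\theta\theta}=\varrho,\qquad K_{r\theta}=-\frac{f'}{2r},\qquad K_{t\theta}=K_{r\theta}-\frac{fN'}{rN}.
\]
The eigenvalues of the Hessian of $\xi$ are
\[
\xi_t=\left(\frac{f'}2+\frac{fN'}{N}\right)\xi',\qquad\xi_r=f\xi''+\frac{f'\xi'}{2},\qquad\xi_\theta=\frac{f\xi'}{r}.
\]
Let $\Sigma_1[\cdot]$ be the sum of sectional curvatures over the coordinate planes not involving the listed directions. Let $\Sigma_2[\cdot]$ be the sum of their products over unordered pairs of disjoint such planes.

Up to a total derivative, $\sqrt{-g}\,\xi\mathcal G$ is the Gauss--Bonnet term of the metric $ds^2+\xi^2dy^2$, in which the plane $(I,y)$ has curvature $-\xi_I/\xi$. The diagonal field equations are therefore
\be
\Sigma_1[I]+4\xi\,\Sigma_2[I]-4\sum_{I'\ne I}\xi_{I'}\Sigma_1[I,I']=\pm\frac2nf\phi'^2, \label{eom}
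\ee
with the upper sign for $I=t$ and the lower sign otherwise. For $\xi=\lambda/2$, the left side with $I=t$ is $\frac n2r^{-n}(r^{n+1}W)'$, with $W=\varrho+\alpha_2\lambda\varrho^2$.

To first order the dilaton obeys $\Box\phi=-\lambda\mathcal G/4$, with $\mathcal G=n^2(n^2-1)r^{-2n-2}$. The solution regular at the horizon has
\[
\phi'=\frac{\lambda n^2(n-1)}{4}\,\frac{r^{-n-1}-1}{r\,(r^{n-1}-1)}.
\]
Denote by $\delta$ the difference from the Gauss--Bonnet black hole, which is of order $\lambda^2$. Equations (\ref{eom}) give $\delta f$ and $\delta N$ by quadratures. The integrands are holomorphic in $\D$ and $O(r^{-2})$ at infinity, so $\delta f$ and $\delta N$ are holomorphic in $\D$.

Near the origin all the following formulas hold up to relative errors $O(r^{n-1})$. Integration constants and logarithms appear only beyond that order. With $\nu=n(n-1)/[2(n+1)]$,
\[
\delta\xi=\nu\lambda u,\qquad(\xi_t,\xi_r,\xi_\theta)=\nu u^2\left(-\frac{n^2-1}{2},\,-\frac{3(n+1)^2}{2},\,n+1\right).
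\]
At zeroth order $K_{\theta\theta}=r^{-n-1}$ and $K_{r\theta}=K_{t\theta}=-\frac{n-1}{2}r^{-n-1}$. The $t$ equation, and its difference from the $r$ equation, become
\begin{gather*}
-n(n+1)\frac{\delta f}{f}+\frac{n(n^2-1)(5n+12)}{2}\,\nu u^2=-\frac{n^3(n-1)^2}{8}u^2,\\
nr\,\delta N'=2n(n^2-1)(n+2)\,\nu u^2+\frac{n^3(n-1)^2}{4}u^2.
\end{gather*}
Their solution is
\be
\frac{\delta f}{f}=\frac{n(n-1)^2(11n+24)}{8(n+1)}u^2,\qquad\delta N=-\frac{n(n-1)^2(5n+8)}{8(n+1)}u^2. \label{bg}
\ee
For $n=2$ the ratio of these is $-23/9$, in agreement with the most singular terms of the four dimensional solution \cite{YS}.

\paragraph{Tensor perturbations.}
Let $h_{ij}=r^2h(r)e^{i\omega t}\mathcal T_{ij}$, with $\mathcal T_{ij}$ a tensor harmonic. By symmetry this decouples from the dilaton. Its equation is of second order and follows from a quadratic action, so it has the form
\be
\left(Nfr^nZ_rh'\right)'+\frac{\omega^2r^nZ_t}{Nf}h=Nr^{n-2}Z_0h. \label{teq}
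\ee
For flat sections a constant $h_{ij}/r^2$ is pure gauge. Every undifferentiated term thus carries a factor of the Laplacian or of the curvature of the sphere, which accounts for the power of $r$ on the right. By dimensional analysis $Z_0$ is a polynomial in $\xi K$, $\xi/r^2$ and the $\xi_I$, so it is bounded for $|u|<u_0$.

The functions $Z_a$, for $a=t,r$, are read from the principal part. They are the coefficients of $K_{aj}$ in equation (\ref{eom}) for $I=i$, where $i\ne j$ are directions on the sphere:
\begin{align*}
Z_t&=1+4\xi(n-2)\left[K_{r\theta}+\tfrac{n-3}{2}K_{\theta\theta}\right]-4\left[\xi_r+(n-2)\xi_\theta\right],\\
Z_r&=1+4\xi(n-2)\left[K_{t\theta}+\tfrac{n-3}{2}K_{\theta\theta}\right]-4\left[\xi_t+(n-2)\xi_\theta\right].
\end{align*}
For constant $\xi$ both equal $\Theta'/[(n-1)r^{n-2}]$, reproducing the first term of $V_{\sf T}$ in (\ref{pot}). Equation (\ref{teq}) takes the form (\ref{master}) for $\psi=Rh$, with
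\[
F=Nf\sqrt{Z_r/Z_t},\qquad R^2=r^n\sqrt{Z_tZ_r},\qquad V=\frac{R_{xx}}{R}+\frac{N^2fZ_0}{r^2Z_t}.
\]
At the horizon $Z_t=Z_r$, so $F'(1)/4\pi$ is the Hawking temperature. Truncated after order $\lambda^2$, the functions $F$ and $V$ satisfy (H1)--(H3), and the $Z_0$ term does not contribute to $v$. The truncation does not change the frequencies through order $\lambda^2$.

Near the origin we find
\[
\delta Z_t=2(n^2+6n+11)\,\nu u^2,\qquad\delta Z_r=-2(n^2-7)\,\nu u^2.
\]
Together with (\ref{bg}), this gives
\[
\frac{\delta U}{U}=\frac{n(n-1)(n^2+7n+16)}{4(n+1)}u^2,\qquad\frac{\delta(R^2)}{R^2}=\frac{3n(n-1)(n+3)}{n+1}u^2.
\]
By (\ref{s0}), $\delta s_0/s_0=-\frac{n}{n+2}\,\delta U/U$. Hence in (\ref{b}) the coefficient $b_1$ is unchanged, while $b_2$ increases by
\be
\Delta=\frac{n(n-1)(n^3+19n^2+76n+72)}{4(n+1)(n+2)}. \label{Delta}
\ee

\subsection{The final result}

For tensor perturbations of the heterotic black hole, with $n=d-2$ and $G_k$ given by (\ref{Gk}) with $\lambda=\alpha'/(4R_h^2)$, we have obtained
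\be
\frac{\omega_k}{T}=(2k+1)\pi i+\ln3+\Pi_1G_k+\Pi_2G_k^2+O(G_k^3)+O(k^{-\eta}). \label{final}
\ee
By (\ref{order}), the terms of order $\lambda$ and $\lambda^2$ are each accurate up to $O(k^{-\eta})$ in their coefficients. The coefficient $\Pi_1$ is (\ref{Pi1}). Combining (\ref{C12}), (\ref{Pi}) and (\ref{beta}), the next one is
\be
\Pi_2=\frac{\gamma^4b_1^2}{12}\left[J(\gamma)^2-4D(\gamma)\cos\frac\pi n\right]
+\frac{\gamma^2}{3}\left(8b_2+b_1^2\right)J(2\gamma)\cos\frac\pi n-\frac{\Pi_1^2}{2}, \label{Pi2}
\ee
where $J$ and $D$ are given by (\ref{J}) and (\ref{Dg}), and
\begin{gather*}
b_1=\frac{(n-2)(n^2-n-4)}{2},\\
b_2=\Delta-\frac{(n-2)^2(n^5+2n^4-13n^3-40n^2+26n+72)}{8(n+2)}.
\end{gather*}
Omitting $\Delta$ gives the result for all three types of perturbations of the Gauss--Bonnet black hole. The string and Gauss--Bonnet spectra, which agree at first order, thus separate at second order: the dilaton raises $\Pi_2$ by $\frac83\gamma^2\Delta J(2\gamma)\cos(\pi/n)>0$.

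In string theory, the terms $\Pi_m$ with $m\geq3$ require higher orders of the effective action. In Lovelock gravity no further input is needed, and (\ref{Cm}) and (\ref{cond}) determine the spectrum for every bounded value of $G_k$.

\end{document}
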